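\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\equi}{\mathrm{equi}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}

\title{Equi-dimensionalization via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Suslin's equi-dimensionalization theorem and of
Kai's extension of it to cycles with modulus, with the same degree bounds as
Kai's. All general position statements come from one dimension count, made
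with several points of a fiber at a time.

The same count also removes the limit over thickenings of the divisor in two
cases left open by Kai, one of which is the cubical cycle complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a field $k$, an affine $k$-scheme $X$ of finite type and an integer
$t\ge 0$. A cycle on $X\times\Delta^n$ that meets the faces properly can still
have fibers of excess dimension over $\Delta^n$. Suslin proved that such
cycles are not needed to compute the higher Chow groups:

\begin{theorem}[{Suslin \cite[Th.~2.1]{Suslin}}]\label{thm:suslin}
The inclusion of complexes
\[ z^{\equi}_t(X,\bullet)\subset z_t(X,\bullet), \]
defined in \S\ref{sec:complexes}, induces an isomorphism on homology.
\end{theorem}

This is a step in the identification of higher Chow groups with motivic
cohomology by Friedlander--Suslin \cite{FS} and Voevodsky \cite{Voevodsky}.
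Kai and Miyazaki \cite{KM} obtained an analog for cycles with modulus in the
limit over thickenings of the divisor, and Kai then proved it for the divisor
itself:

\begin{theorem}[{Kai \cite[Th.~1.2]{Kai}}]\label{thm:kai}
For every effective Cartier divisor $D$ on $X$, the inclusion of complexes
\[ z^{\equi}_t(X|D,\bullet)\subset z_t(X|D,\bullet), \]
defined in \S\ref{sec:modulus}, induces an isomorphism on homology.
\end{theorem}

We know of two earlier methods. Suslin's, also presented in
\cite[Lect.~18A]{MVW}, perturbs a map by homogeneous forms of large degree and
controls the resulting fibers at infinity. An endomorphism of
$X\times\Delta^\bullet$ and a homotopy are then built by gluing along
boundaries. Kai's method is barycentric subdivision with centers that vary
polynomially over $X$. It yields Theorem~\ref{thm:kai}, and the maps used for
$\Delta^n$ have degree $1$ in the simplex coordinates and degree $\le n+1$ in
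those of $X$. Its main work is to bound the codimension of the locus of bad
centers, cutting by one hypersurface at a time as in \cite{FL}. The face
condition requires another induction, and the maps are assembled through an
auxiliary complex taken from \cite{FS}.

The proof below keeps Kai's idea of subdividing with variable centers. It
replaces the geometric part of both methods by the following count
(Lemma~\ref{lem:count}). After a general perturbation of a cycle over a base
$Y$, the $r$-tuples of distinct points lying in a common fiber form a set of
dimension $\le\dim Y+rt$. A single fiber of dimension $t+1$ would contribute
$rt+r$ dimensions, which is impossible once $r>\dim Y$.

We apply this to one cone at a time. A cone with general apex creates no
excess fibers away from its base, and this gives equi-dimensionality and the
face condition together. Since subdivision and its homotopy are iterated
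cones, the theorems follow by an induction inside the cycle complex itself.
There is no analysis of fibers at infinity, no gluing, no enumeration of the
simplices of the subdivision and no auxiliary complex. Besides elementary
algebraic geometry, we use only the standard operations on cycles
\cite{Fulton}.

The other borrowed ideas are these. The cone recursion is the classical one
from singular homology \cite[proof of Prop.~2.21]{Hatcher}. The count is a
dimension-theoretic counterpart of Bukh's moment argument for random
polynomials over finite fields \cite{Bukh}. That affine-linear maps respect
the modulus condition is Kai's observation \cite[\S5]{Kai}; we include a proof.

\subsection{The cycle complexes}\label{sec:complexes}
Let $\Delta^n\subset\bbA^{n+1}$ be the hyperplane $y_0+\dots+y_n=1$. Its
\emph{faces}, among which we count $\Delta^n$, are the non-empty subschemes
obtained by setting some coordinates to zero. Write
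$\partial_i\colon\Delta^{n-1}\to\Delta^n$ for the inclusion of $\{y_i=0\}$.

Let $U$ be a $k$-scheme of finite type. Call a closed subset
$V\subset U\times\Delta^n$
\begin{itemize}
\item \emph{admissible} if $\dim\bigl(V\cap(U\times F)\bigr)\le\dim F+t$ for
every face $F$;
\item \emph{small} if all fibers of $V\to\Delta^n$ have dimension $\le t$.
\end{itemize}
Small sets are admissible, and for $n=0$ the two notions agree. Both are
preserved under passing to closed subsets, finite unions and inverse images
by $\partial_i$.

Bloch's group $z_t(U,n)$ \cite{Bloch} consists of the $(n+t)$-dimensional
cycles $Z$ on $U\times\Delta^n$ whose support $|Z|$ is admissible. The
differential is $d=\sum_i(-1)^i\partial_i^*$. The cycles with small support
form the subcomplex $z^{\equi}_t(U,\bullet)$.

\subsection{Plan of the paper}
Section~\ref{sec:cones} sets up the cone recursion, and \S\ref{sec:count}
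contains the dimension count. Theorem~\ref{thm:suslin} is proved in
\S\ref{sec:proof} and Theorem~\ref{thm:kai} in \S\ref{sec:modulus}. The closing
\S\ref{sec:further}, which neither proof uses, treats the two questions raised
at the end of \cite{Kai}.

\section{Subdivision by cones (notation)}\label{sec:cones}

From now on $U$ is a locally closed subscheme of $\bbA^m=\Spec A$, where
$A=k[X_1,\dots,X_m]$. In the applications $X$ is closed in $\bbA^m$, and $U$ is
$X$ or $X\setminus|D|$.

\subsection{Affine simplices}
An \emph{affine $p$-simplex in $\Delta^n$} is a tuple $\sigma=[a_0,\dots,a_p]$
of elements of $\Delta^n(A)$, that is, an $(n+1)\times(p+1)$ matrix over $A$
each of whose columns has sum $1$. It defines a morphism
\[
 \sigma\colon U\times\Delta^p\to U\times\Delta^n,\qquad
 (x,y)\mapsto\Bigl(x,\ \sum_i y_i\,a_i(x)\Bigr).
\]
A \emph{$p$-chain} is a formal $\bbZ$-linear combination of affine
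$p$-simplices. Simplices compose by matrix multiplication, and we extend
composition bilinearly to chains. In every degree write
$\delta=\sum_i(-1)^i\partial_i$, so that $\delta\delta=0$ and
\[
 [a_0,\dots,a_p]\,\delta=\sum_i(-1)^i[a_0,\dots,\widehat{a_i},\dots,a_p].
\]
The \emph{cone} with apex $c\in\Delta^n(A)$ is
$c*[a_0,\dots,a_p]=[c,a_0,\dots,a_p]$, extended linearly. For a $p$-chain
$\alpha$ with $p\ge1$, the preceding formula gives
\begin{equation}\label{eq:cone}
 (c*\alpha)\,\delta=\alpha-c*(\alpha\delta).
\end{equation}

\subsection{The subdivision and its homotopy}
Given \emph{centers} $c_n\in\Delta^n(A)$ for $n\ge1$, define an $n$-chain $s_n$
and an $(n+1)$-chain $h_n$ in $\Delta^n$ by $s_0=\id$, $h_0=0$ and
\begin{equation}\label{eq:recursion}
 s_n=c_n*(\delta s_{n-1}),\qquad h_n=c_n*(\id-\delta h_{n-1}).
\end{equation}

\begin{lemma}\label{lem:homotopy}
For $n\ge1$ we have $\id=s_n+h_n\delta+\delta h_{n-1}$.
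\end{lemma}

\begin{proof}
We have $(\id-\delta h_{n-1})\delta=\delta(\id-h_{n-1}\delta)=\delta s_{n-1}$.
The last equality holds by definition if $n=1$, and by induction and
$\delta\delta=0$ if $n\ge2$. Now \eqref{eq:cone} gives
$h_n\delta=\id-\delta h_{n-1}-c_n*(\delta s_{n-1})$.
\end{proof}

\subsection{Pullback of cycles}\label{sec:pullback}
Any $U$-morphism $\varphi\colon U\times\bbA^p\to U\times\bbA^n$ is a local
complete intersection morphism: it is the regular embedding given by its
graph, followed by a smooth projection. Let $Z$ be an $(n+t)$-dimensional
cycle on the target with $\dim\varphi^{-1}|Z|\le p+t$. The refined Gysin map
then gives a $(p+t)$-dimensional cycle $\varphi^*Z$ supported in
$\varphi^{-1}|Z|$. This operation is additive, is the usual one for face maps,
and satisfies $(\varphi\psi)^*Z=\psi^*\varphi^*Z$ when the dimension condition
holds for both $\varphi$ and $\varphi\psi$
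\cite[\S6.2, Th.~6.5, Prop.~6.6]{Fulton}. No regularity of $U$ is required.

For a chain $\alpha$ and a closed set $V$, let $\alpha^{-1}V$ be the union of
the sets $\sigma^{-1}V$ over the simplices $\sigma$ occurring in $\alpha$. If
$\alpha$ is a $p$-chain and $\alpha^{-1}|Z|$ is admissible, we obtain
$\alpha^*Z\in z_t(U,p)$ by linearity.

\section{Equi-dimensionalization of a cone}\label{sec:count}

In this section $k$ is infinite. A \emph{general} element of a
finite-dimensional $k$-vector space means any element of a suitable non-empty
Zariski open subset. Thus finitely many conditions, each satisfied by a
general element, can be met simultaneously.

\subsection{The count}
Say that a finite-dimensional subspace $L\subset A$ \emph{interpolates at $r$
points} if evaluation $L\otimes_k\bar k\to\bar k^r$ at any $r$ distinct points
of $U(\bar k)$ is surjective. The polynomials of degree $\le r-1$ have this
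property, since a suitable product of $r-1$ affine-linear functions vanishes
at all of the points except a prescribed one.

\begin{lemma}\label{lem:count}
Let $V\subset U\times\bbA^n$ be closed of dimension $\le n+t$. Let $Y$ be a
$k$-scheme of finite type, $g\colon U\times Y\to\bbA^n$ a morphism and
$\lambda$ an invertible function on $Y$. Suppose that $L$ interpolates at
$r>\dim Y$ points. Then for general $c\in L^n$, the set
\[
 F_{c,y}=\bigl\{x\in U \bigm|
   \bigl(x,\ g(x,y)+\lambda(y)\,c(x)\bigr)\in V\bigr\}
\]
has dimension $\le t$ for every $y\in Y$.
\end{lemma}

\begin{proof}
Bounds on fiber dimension can be tested at closed points, so we work with
$\bar k$-points. Regard $P=L^n$ as an affine space and consider the locally
closed set
\[
 I=\{(c,y,x_1,\dots,x_r)\in P\times Y\times U^r\mid
      x_1,\dots,x_r\in F_{c,y}\text{ are distinct}\}.
\]
Map $I$ to $Y\times V^r$ by recording $y$ and the $r$ points
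$(x_i,\,g(x_i,y)+\lambda(y)c(x_i))$. Because $\lambda(y)\ne0$, a non-empty
fiber of this map is the set of $c\in P$ with prescribed values at $r$ distinct
points. By interpolation it has dimension $\dim P-rn$. Therefore
\[
 \dim I\le\dim Y+r(n+t)+\dim P-rn=\dim P+\dim Y+rt.
\]
So the fiber $I_c$ of $I\to P$ over a general $c$ satisfies
\[ \dim I_c\le\dim Y+rt<r(t+1). \]
Suppose that $\dim F_{c,y}\ge t+1$ for such a $c$ and some $y$. As $t+1>0$, the
$r$-tuples of distinct points of $F_{c,y}$ form a set of dimension
$\ge r(t+1)$. This set embeds in $I_c$, a contradiction.
\end{proof}

\subsection{Cones with general apex}
We identify the target simplex $\Delta^n$ with $\bbA^n$ by dropping the
$0$th coordinate. A point of $\Delta^n(A)$ is then an $n$-tuple of polynomials.

\begin{corollary}\label{cor:cone}
Let $V\subset U\times\Delta^n$ be admissible and let $\alpha$ be a $p$-chain in
$\Delta^n$ with $p\le n$. If $\alpha^{-1}V$ is admissible (resp.\ small), then
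so is $(c*\alpha)^{-1}V$ for general $c\in\Delta^n(A)$ of degree $\le n+1$.
\end{corollary}

\begin{proof}
We may assume that $\alpha=[a_0,\dots,a_p]$. Put $W=(c*\alpha)^{-1}V$. Apply
Lemma~\ref{lem:count} with $r=n+2$ and
\[
 Y=\{y_0\ne0\}\subset\Delta^{p+1},\qquad \lambda=y_0,\qquad
 g(x,y)=\sum_{i=0}^p y_{i+1}\,a_i(x).
\]
It shows that the fibers of $W$ over $Y$ have dimension $\le t$. Over the
complement $\{y_0=0\}=\Delta^p$, the set $W$ equals $\alpha^{-1}V$. This proves
the assertion about smallness. For admissibility, let $F$ be a face of
$\Delta^{p+1}$. The part of $W$ over $F\cap Y$ has dimension $\le\dim F+t$ by the
bound on the fibers. So does the part over $F\setminus Y$, because
$F\setminus Y$ is empty or a face of $\Delta^p$.
\end{proof}

\section{Proof of Suslin's theorem}\label{sec:proof}

\subsection{Moving one cycle}

\begin{proposition}\label{prop:move}
Assume that $k$ is infinite. Let $q\ge1$ and let $Z\in z_t(U,q)$ satisfy
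$dZ\in z^{\equi}_t(U,q-1)$. Then there are centers $c_1,\dots,c_q$ with
$\deg c_n\le n+1$ such that $h_q^{-1}|Z|$ is admissible and
\[ Z-d(h_q^*Z)\in z^{\equi}_t(U,q). \]
\end{proposition}

\begin{proof}
For $0\le n\le q$, let $\cV_n$ be the finite collection of admissible subsets
of $U\times\Delta^n$ obtained by restricting $|Z|$ and $|dZ|$ to the
$n$-dimensional faces of $\Delta^q$ and $\Delta^{q-1}$, respectively. We choose
the centers successively so that for every $V\in\cV_n$:
\begin{enumerate}
\item[(a)] $s_n^{-1}V$ is small;
\item[(b)] $h_n^{-1}V$ is admissible, and is small if $V$ is small.
\end{enumerate}
Both hold for $n=0$. Let $n\ge1$ and $V\in\cV_n$. The sets $\partial_i^{-1}V$
belong to $\cV_{n-1}$, and they are small if $V$ is. By induction,
$(\delta s_{n-1})^{-1}V$ is therefore small, while
$(\id-\delta h_{n-1})^{-1}V$ is admissible, and small if $V$ is. By
\eqref{eq:recursion} and Corollary~\ref{cor:cone}, a general $c_n$ of degree
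$\le n+1$ gives (a) and (b) for all $V\in\cV_n$.

By (a) and (b), $|Z|$ has admissible inverse image under every term of $s_q$,
of $h_q$, of $h_q\partial_i$ and of $\partial_ih_{q-1}$. So
Lemma~\ref{lem:homotopy} and \S\ref{sec:pullback} give
\[ Z-d(h_q^*Z)=s_q^*Z+h_{q-1}^*(dZ). \]
The first term on the right has small support by (a). The second has small
support by (b), applied to the small set $|dZ|\in\cV_{q-1}$.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:suslin}]
We must show that $Q=z_t(X,\bullet)/z^{\equi}_t(X,\bullet)$ is acyclic. It is
zero in degree $0$. If $k$ is infinite, Proposition~\ref{prop:move} with $U=X$
says that every cycle of $Q$ in positive degree is a boundary.

Let $k$ be finite and $\xi\in H_q(Q)$. For a finite extension $k'/k$, flat
pullback and finite pushforward along $X_{k'}\to X$ commute with $d$ and
preserve admissibility and smallness of supports. Their composite is
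multiplication by $[k':k]$. For a prime $\ell$, the union of the extensions of
$k$ of $\ell$-power degree is infinite, so $\xi$ vanishes over it. The cycles
that witness this are defined over a finite subextension, and hence a power of
$\ell$ kills $\xi$. Taking $\ell=2$ and $\ell=3$ gives $\xi=0$.
\end{proof}

\section{Cycles with modulus}\label{sec:modulus}

Embed $X$ as a closed subscheme of $\bbA^m$ and put $U=X\setminus|D|$. Let
$\overline{\Delta^n}\cong\bbP^n$ be the projective closure of $\Delta^n$ and $H$
its hyperplane at infinity. For a closed set $V\subset U\times\Delta^n$, let
$\overline V^N$ be the disjoint union of the normalizations of the components
of its closure in $X\times\overline{\Delta^n}$. As in \cite{BS,KM}, we say that
$V$ \emph{has modulus $D$} if\footnote{The arXiv version of \cite{Kai} displays
this inequality in the opposite direction. That is a misprint: the surrounding
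text, like \cite{KM}, uses a condition that becomes stronger as $D$ grows. With
the opposite inequality the theorem would fail for $X=\bbA^1$, $D=\emptyset$,
$t=0$. All cycles would be finite over $X$, so there would be none in degree
$2$, and $X\times\{a\}$ would give a non-zero class of the quotient complex for
any closed point $a\in\Delta^1$ other than a vertex.}
\[ D|_{\overline V^N}\le H|_{\overline V^N}. \]
Imposing this condition on supports defines
$z_t(X|D,\bullet)\subset z_t(U,\bullet)$, and
\[ z^{\equi}_t(X|D,\bullet)=z_t(X|D,\bullet)\cap z^{\equi}_t(U,\bullet). \]

\subsection{The modulus condition on points}
Let $K\supset k$ be a field with a non-archimedean absolute value that is
trivial on $k$, and let $\cO_K$ be its valuation ring. Choose
$f_1,\dots,f_e\in A$ generating the ideal of $D$ in $\cO(X)$. For
$x\in X(\cO_K)$ and $y\in\Delta^n(K)$ put
\[ |D(x)|=\max_j|f_j(x)|,\qquad \|y\|=\max_i|y_i|\ge1. \]
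The pair $(x,y)$ extends to an $\cO_K$-point of $X\times\overline{\Delta^n}$.
There a local equation of $D$ has absolute value $|D(x)|$. A local equation of
$H$ is $1/y_i$, where $|y_i|$ is maximal, and it has absolute value $1/\|y\|$.

\begin{lemma}\label{lem:valuative}
A closed set $V\subset U\times\Delta^n$ has modulus $D$ if and only if
\begin{equation}\label{eq:modulus}
 |D(x)|\cdot\|y\|\ge1
\end{equation}
for all $K$ as above and all $(x,y)\in V(K)$ with $x\in X(\cO_K)$.
\end{lemma}

\begin{proof}
Suppose that $V$ has modulus $D$. After a finite extension of the valued field
$K$, the point $(x,y)$ lifts to $\overline V^N$. Since $\overline V^N$ is proper
over $X$, the lift extends to an $\cO_K$-point. A local equation of the
effective divisor $(H-D)|_{\overline V^N}$ has absolute value $\le1$ at this
point, which is \eqref{eq:modulus}.

Conversely, apply \eqref{eq:modulus} to the function field of a component of
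$V$, with the valuation given by a prime divisor of $\overline V^N$. It says
that $H-D$ has non-negative order along that divisor. As $\overline V^N$ is
normal, $(H-D)|_{\overline V^N}$ is effective.
\end{proof}

\begin{lemma}\label{lem:preserve}
If $V$ has modulus $D$ and $\alpha$ is a chain, then every closed subset of
$\alpha^{-1}V$ has modulus $D$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an affine simplex and suppose that
$\sigma(x,y)=(x,y')\in V(K)$ with $x\in X(\cO_K)$. The matrix of $\sigma$
evaluated at $x$ has entries in $\cO_K$, so $\|y'\|\le\|y\|$. Hence
$|D(x)|\,\|y\|\ge|D(x)|\,\|y'\|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kai}]
The quotient complex is again zero in degree $0$. Let $k$ be infinite, and let
$Z\in z_t(X|D,q)$, $q\ge1$, have equi-dimensional boundary. Choose centers by
Proposition~\ref{prop:move}. Lemma~\ref{lem:preserve} gives
$h_q^*Z\in z_t(X|D,q+1)$, and so $Z-d(h_q^*Z)\in z^{\equi}_t(X|D,q)$. Thus the
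quotient is acyclic.

For finite $k$, the transfer argument of \S\ref{sec:end} applies. Indeed, by
Lemma~\ref{lem:valuative} and the extension of absolute values to algebraic
extensions, the modulus condition is unaffected by algebraic extension of $k$
and passes to images under $U_{k'}\times\Delta^n\to U\times\Delta^n$.
\end{proof}

\subsection{Two further cases}\label{sec:further}
The last two remarks of \cite{Kai} ask whether a fixed $D$ suffices for two
other cycle complexes. In both cases it does. We multiply the perturbation by a
power of the equations of $D$, a device akin to the ``parallel translation with
modulus'' of \cite{KaiMoving}. Let $L_N\subset A$ be the span of the products
$f_j^Ng$ with $\deg g\le N$. It interpolates at $N+1$ points, because the $f_j$
have no common zero on $U$.

Lemma~\ref{lem:valuative} and its proof remain valid when $\Delta^n$ is
replaced by a product of affine spaces, each compactified by a projective
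space. Then $H$ is the sum of the hyperplanes at infinity, and $\|y\|$ is the
product over the factors of $\max(1,|y_1|,|y_2|,\dots)$. By transfer we may
again assume that $k$ is infinite.

\begin{remark}
\emph{Theorem~\ref{thm:kai} holds for the cubical complexes of \cite{KM}.}
Here $\square^n=\bbA^n\subset(\bbP^1)^n$, with faces given by equations $y_i=0$
or $y_i=1$. It suffices to treat the complexes before division by degenerate
cycles, since the latter split off compatibly with the inclusion \cite{KM}.

For non-empty $S\subset\{1,\dots,n\}$ put
$\lambda_S=\prod_{i\in S}y_i(1-y_i)$. Let $j_S\colon\bbA^{|S|}\to\bbA^n$ put the
coordinates, in order, in the positions $S$ and zeros elsewhere. Given
$c_n\in(L_{n+1})^n$ for $n\ge1$, define
$\Phi_n\colon U\times\square^{n+1}\to U\times\square^n$ by
\[
 \Phi_n(x,y,s)=\Bigl(x,\ y+s\sum_S\lambda_S(y)\,
                j_S\bigl(c_{|S|}(x)\bigr)\Bigr).
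\]
On a face $y_i=0$ or $y_i=1$, this map restricts to $\Phi_{n-1}$.

Let $Z$ be a cycle with modulus $D$ of degree $q\ge1$ with $|dZ|$ small, and
define $\cV_n$ as in Proposition~\ref{prop:move}. Choose $c_1,\dots,c_q$
successively by Lemma~\ref{lem:count}, with $\lambda=s\lambda_{\{1,\dots,n\}}$
and $Y=\{\lambda\ne0\}$. By induction on $n$, for $V\in\cV_n$ the fibers of
$\Phi_n^{-1}V$ have dimension $\le t$ over all of $\{s\ne0\}$. Over $\{s=0\}$
this set is $V$. So it is admissible, and small if $V$ is. We obtain
\[
 d(\Phi_q^*Z)=\Phi_{q-1}^*(dZ)\pm\bigl(Z-(\Phi_q^*Z)|_{s=1}\bigr),
\]
which equals $\pm Z$ modulo cycles with small support.

It remains to see that $\Phi_q^{-1}|Z|$ has modulus $D$. Suppose that one of
its points has $x\in X(\cO_K)$ and $|D(x)|\,\|(y,s)\|<1$. Every coordinate of
$s\lambda_S(y)c_{|S|}(x)$ then has absolute value at most
$\|(y,s)\|^2|D(x)|^2<1$. So the image $(x,y')$ of the point satisfies
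$\|y'\|=\|y\|\le\|(y,s)\|$, contradicting \eqref{eq:modulus} for $|Z|$.
\end{remark}

\begin{remark}
\emph{Theorem~\ref{thm:kai} holds for the pair
$(X,D)\otimes(\bbP^b,-\bbP^{b-1})$.} The cycles now lie on
$U\times\bbA^b\times\Delta^n$. Writing $u$ for the coordinates on $\bbA^b$, the
modulus condition reads
\[ |D(x)|\,\|u\|\,\|y\|\ge1\qquad(x\in X(\cO_K)). \]
Apply Proposition~\ref{prop:move} to $U\times\bbA^b\subset\bbA^{m+b}$, but take
$c_n\in(L_{n+1})^n$, where $L_{n+1}$ is formed with polynomials $g(x,u)$. This is
allowed, since Corollary~\ref{cor:cone} uses only interpolation at $n+2$ points.

At a point violating the displayed inequality we have $|D(x)|\,\|u\|<1$, so all
elements of every $L_N$ take values in $\cO_K$. The same then holds for the
matrices of the simplices of $h_q$, and so the images of the point violate the
inequality too. Hence $h_q^*$ preserves the modulus condition, and the proof of
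Theorem~\ref{thm:kai} applies.
\end{remark}

\end{document}
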